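\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Type-I Superconductors at Small Penetration Depth:\\
Exact Rates, Shells of Any Thickness, and Lipschitz Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives sharp error estimates for the static London equations as the penetration depth, $\la$, tends to zero. For a fixed smooth superconductor, Epstein, Rachh and Wang constructed an approximate solution and estimated its error with a loss of $\la^{-\varepsilon}$. They expected this loss to be removable, and left open the case of a shell whose thickness tends to zero. We settle both questions. For a fixed domain we find the exact leading term of the error. For a shell of possibly variable thickness, of order $h$, we construct approximate solutions with error $O(\min(\la,h)^N)$ for every $N$, with no relation assumed between $\la$ and $h$. Under a nondegeneracy condition on the data, the distance to the perfectly conducting limit is comparable to $\min(1,\la+\la^2/h)$. Finally we obtain the leading terms for every Lipschitz domain, and the optimal exponent in the exterior $L^2$-estimate for that class.
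\end{abstract}

\tableofcontents

\section{Introduction}

A superconductor in a weak static magnetic field expels the field from all but a thin layer along its boundary. In the London model the magnetic field, $H$, and the current, $j$, in the region $\Omega$ occupied by the material satisfy
\begin{equation}\label{london}
\curl H=j,\qquad \la^2\curl j=-H.
\end{equation}
The penetration depth, $\la$, is usually many orders of magnitude smaller than the diameter of $\Omega$. One therefore wants to replace \eqref{london} by a problem posed outside the material, and to know the error this causes.

Epstein, Rachh and Wang \cite{ERW} do this when $\Gamma=\pa\Omega$ is smooth and has one or two components. From the field outside a perfect conductor they build an explicit boundary layer, $\beta$. Their main result (Theorems 2 and 4 of \cite{ERW}, with the estimate for the current that follows them) is that, for every $\varepsilon>0$,
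\begin{equation}\label{erw}
\begin{gathered}
\|H-\beta\|_{L^2(\Omega)}\le C_\varepsilon\la^{\frac32-\varepsilon},\qquad
\|H\cdot n\|_{L^2(\Gamma)}\le C_\varepsilon\la^{1-\varepsilon},\\
\|j-\curl\beta\|_{L^2(\Omega)}\le C_\varepsilon\la^{\frac12-\varepsilon}.
\end{gathered}
\end{equation}
They expect that $\varepsilon=0$ is allowed. They also point out that their analysis does not permit the thickness of a shell to tend to zero with $\la$.

In this work we improve \eqref{erw} in three ways. First, for any fixed smooth $\Omega$, we prove \eqref{erw} with $\varepsilon=0$ and compute the leading terms of the three errors. The exponents $\frac32$ and $\frac12$ are attained for \emph{every} domain and \emph{all} nonzero data (Theorem~\ref{thm:fixed}).

Second, and this is the main result, we remove the restriction on the thickness. Consider a shell of thickness comparable to $h$, and set
\begin{equation}\label{muell}
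\mu=\min(\la,h),\qquad \ell=\la^2/\mu=\max(\la,\la^2/h).
\end{equation}
For all $\la,h\in(0,1]$, a scalar problem posed outside the shell gives the exterior field with error $O(\min(h,\la^2))$. An explicit formula then gives the interior field and the current, with $L^2$-errors $O(\mu^{3/2})$ and $O(\mu^{1/2})$ (Theorem~\ref{thm:shell}). A recursion improves the accuracy to any power of $\mu$ (Theorem~\ref{thm:all}). All constants are independent of $\la$ and $h$. For nondegenerate data, the distance to the perfectly conducting limit is comparable to $\min(1,\ell)$. Thus that limit holds for a thinning shell exactly when $\la^2/h\to0$ (Corollary~\ref{cor}).

Third, we treat arbitrary Lipschitz domains. The leading boundary layer and the $O(\la)$ correction away from $\Gamma$ persist (Theorem~\ref{thm:lip}). Up to the boundary, the exterior $L^2$-error is $o(\la^{1/2})$, and no larger exponent holds for the whole class (Proposition~\ref{prop:edge}).

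The closest earlier work, apart from \cite{ERW}, concerns the skin effect in ordinary conductors. For a fixed smooth conductor, expansions to all orders are given in \cite{HJN,CDFP}, and the upper bounds in Theorem~\ref{thm:fixed} are what those expansions suggest. The hyperbolic coefficients in our scalar problem come from the solution for a flat slab and are classical in engineering \cite{KM}. Schmidt and Tordeux \cite{ST} prove error bounds for thin sheets in two dimensions, along one scaling of the parameters. Schmidt and Chernov \cite{SC} compare such conditions across several scalings, also in two dimensions. P\'eron, Schmidt and Durufl\'e \cite{PSD} derive conditions similar to ours in three dimensions, for skin depth proportional to thickness, and test their robustness numerically. The limit with $\la^2/h$ fixed is Pearl's model \cite{Pe}. For cylinders and cuboids, Prozorov \cite{Pr} obtains the term of order $\la$ in the magnetic moment by a formal argument and confirms it numerically. We know of no earlier three-dimensional estimate that is uniform in both $\la$ and $h$.

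Section~\ref{sec:prelim} fixes the notation and states two lemmas. Section~\ref{sec:london} recalls the scattering problem and proves an a priori estimate. Fixed smooth domains are treated in Section~\ref{sec:fixed}, thin shells in Section~\ref{sec:shell}, and Lipschitz domains in Section~\ref{sec:lip}. Section~\ref{sec:concl} lists what remains open.

\section{Mathematical preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^3$ is a bounded open set, $\Omega^c=\R^3\setminus\overline\Omega$, and $n$ is the outer unit normal on $\Gamma=\pa\Omega$. We assume $0<\la\le1$, and $\Gamma$ is smooth until Section~\ref{sec:lip}. Vector fields are identified with 1-forms, so $H$ is the Hodge star of the 2-form used in \cite{ERW}. On a surface, $d\phi$ is the tangential gradient. Constants $C$ never depend on $\la$ or $h$.

\subsection{Shell coordinates}\label{ss:coord}

Let $\Sigma$ be a compact surface without boundary, and fix a smooth embedding $\Phi:\Sigma\times[-1,1]\to\R^3$. It defines coordinates $(y,s)$. For $0<h\le1$ let
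\[
T_h=\Phi\bigl(\Sigma\times(-\tfrac h2,\tfrac h2)\bigr),\qquad \Gamma_\pm=\Phi(\Sigma\times\{\pm\tfrac h2\}).
\]
The lines $y=\text{const}$ need not be normal to the faces $\Gamma_\pm$. Define
\[
m=|\nabla s|^{-1},\qquad z(y,s)=\int_{-h/2}^s m(y,s')\,ds',\qquad D(y)=z(y,\tfrac h2),\qquad \pa_z=m^{-1}\pa_s .
\]
The function $D$ is the local thickness. Both $D/h$ and $h/D$ are bounded in every $C^k(\Sigma)$. The outer normal derivative on $\Gamma_\pm$ is $\pm\pa_z$ plus a tangential vector field. Furthermore
\[
\Delta=\pa_z^2+M,\qquad M=M_1\pa_s+M_2,
\]
where $M_i$ is a differential operator in $y$, of order at most $i$, whose coefficients are smooth and independent of $\la$ and $h$.

Let $L_0=-\pa_z^2+\la^{-2}$. For each $y$ this is an ordinary differential operator with constant coefficients on $(0,D(y))$. We write $w=\cP F+Gf$ for the solution of $L_0w=f$ in $T_h$ with $w=F_\pm$ on $\Gamma_\pm$. Thus $G$ is an elementary integral operator along the lines $y=\text{const}$, and
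\begin{equation}\label{P}
\cP F=\frac{\sinh(z/\la)}{\sinh(D/\la)}F_+(y)+\frac{\sinh((D-z)/\la)}{\sinh(D/\la)}F_-(y).
\end{equation}
On vector fields these operators act on the Cartesian components.

With $\mu$ as in \eqref{muell} and a small constant $0<\sigma\le\frac12\min m$, set
\begin{gather*}
\varpi(s)=\mu+e^{-\sigma(h/2-s)/\la}+e^{-\sigma(h/2+s)/\la},\\
\|w\|_k=\sup_{|s|\le h/2}\frac{\|w(\cdot,s)\|_{C^k(\Sigma)}}{\varpi(s)},\qquad \|w\|_k^*=\|w\|_k+\mu\|\pa_sw\|_k .
\end{gather*}
The integrals of $\varpi$ and $\varpi^2$ over $(-\frac h2,\frac h2)$ are at most $C\mu$. Hence
\begin{equation}\label{L2}
\|w\|_{L^2(T_h)}+\mu\|\nabla w\|_{L^2(T_h)}\le C\mu^{1/2}\|w\|_1^* .
\end{equation}

\begin{lemma}\label{lem:ode}
If $\sigma$ is small enough, depending only on $\Phi$, then for every $k$
\[
\|\cP F+Gf\|_k^*\le C_k\bigl(\|F\|_{C^k}+\mu^2\|f\|_k\bigr).
\]
In particular $\|GMw\|_k^*\le C_k\,\mu\|w\|^*_{k+2}$.
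\end{lemma}
The proof is in Appendix~\ref{app}.

We use these coordinates in two situations. In the \emph{shell case}, $\Omega=T_h$. In the \emph{fixed case}, $\Omega$ is any smoothly bounded open set, and we take $\Sigma=\Gamma$, $h=1$ and $\Phi(y,s)=y+r_0(s-\frac12)n(y)$, with $r_0$ small. Then $T_1$ is the collar $\{-r_0<\rho<0\}$, where $\rho$ is the signed distance to $\Gamma$. In this case $\Gamma_+=\Gamma$, $\pa_z=\pa_\rho$ and $\mu=\la$.

The fields considered below depend linearly on a 1-form $g$ on $\Gamma$. We write $w=O(\delta)$ if, for every $k$, the $k$th norm of $w$ is at most $C_k\delta\|g\|_{C^{k'}}$, where $C_k$ and $k'$ are independent of $\la$, $h$ and $g$. The $k$th norm is the $C^k$-norm on a surface, $\|\nabla w\|_{H^k(\Omega^c)}$ for a potential in $\Omega^c$, and $\|w\|_k$ in $T_h$. We write $O^*(\delta)$ when the norms $\|w\|^*_k$ are meant.

\subsection{Tangential derivatives}

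Fix $\chi\in C_c^\infty(-1,1)$ equal to 1 for $|s|\le\frac34$. A \emph{tangential field} is a vector field $Z=\chi(s)Z_0$, with $Z_0$ a smooth vector field on $\Sigma$. Its flow preserves $\Omega$. The following lemma is a form of Nirenberg's method of translations \cite{Ni}.

\begin{lemma}\label{lem:flow}
Let $V$ be a Hilbert space of functions or forms, with inner product $\cB$, on which the flows of tangential fields act boundedly by pull-back. Suppose that $\cB(e,\cdot)=L\in V'$. Let $\varphi_t$ be the composition of the flows of $Z_1,\dots,Z_p$ for times $t_1,\dots,t_p$, and define
\[
\cB_t(\varphi_t^*v,\varphi_t^*w)=\cB(v,w),\qquad L_t(\varphi_t^*v)=L(v).
\]
Suppose that $\cB_t$ and $L_t$ are smooth in $t$, in norm, and that their derivatives at $t=0$, of orders $0$ to $p$, have norms at most $C_0$ and $\delta$ respectively. Then the Lie derivative $\mathcal L_{Z_1}\cdots\mathcal L_{Z_p}e$ belongs to $V$ and has norm at most $C(p,C_0)\delta$.
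\end{lemma}
\begin{proof}
Regard $\cB_t$ as an operator $V\to V'$. It is an isometry at $t=0$, and $\varphi_t^*e=\cB_t^{-1}L_t$. The right side is smooth in $t$. Apply $\pa_{t_1}\cdots\pa_{t_p}$ at $t=0$.
\end{proof}

Suppose that $u$ is harmonic in $\Omega^c$, and that the gradients of $u$ and of all its tangential derivatives are $O(\delta)$ in $L^2(\Omega^c)$. The trace theorem and regularity for the Dirichlet problem then give $u=O(\delta)$. In the shell case the constants are uniform in $h$. Indeed, each component of $\Omega^c$ is the image of a fixed domain under diffeomorphisms that, with their inverses, are bounded in $C^\infty$.

\section{The London equations}\label{sec:london}

We recall the scattering problem of \cite{EpRa,ERW}. In $\Omega^c$ the total field is a given incoming field plus a scattered field. The scattered field has zero curl and divergence, is $o(|x|^{-1})$ at infinity, and has prescribed periods on a basis of $H_1(\Omega^c)$. The total field is continuous across $\Gamma$ and satisfies \eqref{london} in $\Omega$.

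Let $H_0$ be the total field outside a perfect conductor, with the same incoming field and periods. Then $H_0\cdot n=0$, and $g=H_0|_\Gamma$ is a closed 1-form on $\Gamma$. The two exterior fields have the same periods, so they differ by a gradient, $\nabla u$. The problem becomes
\begin{equation}\label{prob}
\begin{gathered}
H+\la^2\curl\curl H=0\ \text{ in }\Omega,\qquad H=g+\nabla u\ \text{ on }\Gamma,\\
\Delta u=0\ \text{ in }\Omega^c,\qquad \nabla u\in L^2(\Omega^c).
\end{gathered}
\end{equation}
From now on $g$ is an arbitrary closed 1-form on $\Gamma$. Potentials in $\Omega^c$ are taken modulo locally constant functions.

A solution has $\dv H=0$ and $\Delta H=\la^{-2}H$. With $j=\curl H$, we have on $\Gamma$
\begin{equation}\label{normal}
\pa_nu=H\cdot n=-\la^2\dv_\Gamma(j\times n).
\end{equation}
Consequently, for a function $\phi$ on $\Gamma$ and any extensions of it,
\begin{equation}\label{weak}
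\la^2\int_\Gamma(j\times n)\cdot d\phi=\int_\Omega H\cdot\nabla\phi=-\int_{\Omega^c}\nabla u\cdot\nabla\phi .
\end{equation}
We also use the identity, valid for any field $w$ and any vector $\tau$ tangent to $\Gamma$,
\begin{equation}\label{curln}
(\curl w\times n)\cdot\tau=\tau\cdot\pa_nw-n\cdot\pa_\tau w .
\end{equation}

Let $V_g$ be the set of $v\in L^2(\R^3;\R^3)$ such that $v=\nabla\phi$ in $\Omega^c$, $\curl v\in L^2(\Omega)$, and the tangential trace of $v$ from $\Omega$ is $g+d\phi$. The space $V_0$ is a Hilbert space with the inner product
\[
\cE(v,w)=\int_{\R^3}v\cdot w+\la^2\int_\Omega\curl v\cdot\curl w .
\]
Let $E$ denote the field equal to $H$ in $\Omega$ and to $\nabla u$ in $\Omega^c$. Then \eqref{prob} is equivalent to
\begin{equation}\label{var}
E\in V_g,\qquad \cE(E,v)=0\ \text{ for all }v\in V_0 .
\end{equation}
To see this, assume \eqref{var}. Test fields supported in $\Omega$ give the interior equation. Gradients of functions in $C_c^\infty(\R^3)$ give $\dv E=0$, which means that $\Delta u=0$ and that the normal component is continuous. The converse follows from Green's formula and \eqref{weak}. Hence, if $V_g$ is not empty, there is a unique solution, and it minimizes $\cE(v,v)$ over $V_g$.

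Let $F=H|_{\pa T_h}$. Since $L_0H=MH$, we have $H=\cP F+GMH$. Iterating gives
\begin{equation}\label{iter}
H=\sum_{i=0}^N(GM)^i\cP F+(GM)^{N+1}H\quad\text{in }T_h .
\end{equation}

\begin{proposition}\label{prop:apriori}
Let $K=(1+\la^2/h)^{1/2}$. In both the shell case and the fixed case, the solution exists, is smooth up to $\Gamma$, and satisfies $u=O(K)$. If $F=O(K')$ with $K'\ge1$, then
\[
H=O^*(K'),\qquad H-\cP F=O^*(\mu K').
\]
In the fixed case, $H$ and all its derivatives are exponentially small in $1/\la$ on $\{x\in\Omega:\operatorname{dist}(x,\Gamma)\ge r_0/2\}$.
\end{proposition}
\begin{proof}
Let $g_\pm=g|_{\Gamma_\pm}$, with $g_-=0$ in the fixed case, and pull these forms back to $T_h$ by $(y,s)\mapsto y$. Set
\[
W=\Bigl(\frac12+\frac sh\Bigr)g_++\Bigl(\frac12-\frac sh\Bigr)g_-\ \text{ in }T_h,\qquad W=0\ \text{ elsewhere}.
\]
Then $W\in V_g$, and $dW=h^{-1}ds\wedge(g_+-g_-)$ in $T_h$, because $g_\pm$ are closed. So $W$ and all its tangential Lie derivatives have $\cE$-norm $O(K)$.

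Apply Lemma~\ref{lem:flow} to $e=E-W\in V_0$ and $L=-\cE(W,\cdot)$. Pull-back commutes with $d$. Therefore $\cE_t$ is given by the same formula as $\cE$, with the Euclidean metric replaced by its pull-back, and its $t$-derivatives are bounded independently of $\la$ and $h$. Also $L_t=-\cE_t(\varphi_t^*W,\cdot)$. We conclude that all tangential Lie derivatives of $E$ have $\cE$-norm $O(K)$. In particular $u=O(K)$.

The identities
\[
\nabla s\times\pa_sH=j+(y\text{-derivatives of }H),\qquad \nabla s\cdot\pa_sH=(y\text{-derivatives of }H)
\]
determine $\pa_sH$. Thus $H\in H^1(\Omega)$. It solves $\Delta H=\la^{-2}H$ with smooth Dirichlet data, and so it is smooth. This equation also determines $\pa_s^2H$. As $\mu\le\la$, all $y$-derivatives of $H$, $\mu\pa_sH$ and $\mu^2\pa_s^2H$ are $O(K)$ in $L^2(T_h)$. Sobolev's inequality, on $\Sigma$ and on $s$-intervals of length $\mu$, bounds the $y$-derivatives of $H$ and $\mu\pa_sH$ pointwise by $O(K\mu^{-1/2})$. Since $\varpi\ge\mu$, we get $H=O^*(K\mu^{-3/2})$.

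Now use \eqref{iter} with $N=1$ and Lemma~\ref{lem:ode}. This gives $H=O^*(K'+K\mu^{1/2})$, and $K^2\mu\le2$. Then $H-\cP F=GMH=O^*(\mu K')$.

For the last statement, $H(x)$ equals $(r/\la)/\sinh(r/\la)$ times the mean of $H$ over any sphere of radius $r$ about $x$ that bounds a ball in $\Omega$. Average over $r_0/4<r<r_0/2$ and use the $L^2$-bound on $H$. Interior elliptic estimates handle the derivatives.
\end{proof}

\section{The Limit $\la\to0^+$ with $\Omega$ Fixed}\label{sec:fixed}

In this section $\Gamma$ may have any number of components. Let $\pi$ be the nearest point map, and $\psi$ a cutoff equal to 1 near 0. The boundary layer of \cite{ERW} is
\[
\beta=\curl\bigl(I_\la(\rho)\,\pi^*\gamma\bigr),\qquad \gamma=g\times n,\qquad I_\la(\rho)=\int_{-\infty}^\rho e^{r/\la}\psi(r)\,dr .
\]
Let $S=\nabla n$ be the shape operator and $\kappa$ its trace. Let $u_1$ be the harmonic function in $\Omega^c$, with $\nabla u_1\in L^2$, such that $\pa_nu_1=-\dv_\Gamma g$. Define the tangent fields
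\[
X=d(u_1|_\Gamma),\qquad Y=(S-\tfrac12\kappa)g .
\]

\begin{theorem}\label{thm:fixed}
We have $u=\la u_1+O(\la^2)$ and $H\cdot n=-\la\dv_\Gamma g+O(\la^2)$. Moreover, with remainders depending on $g$,
\begin{align*}
\|H-\beta\|^2_{L^2(\Omega)}&=\frac{\la^3}4\int_\Gamma\bigl(|X|^2+|X+Y|^2\bigr)+O(\la^4),\\
\|j-\curl\beta\|^2_{L^2(\Omega)}&=\frac{\la}4\int_\Gamma\bigl(|X|^2+|X-Y|^2\bigr)+O(\la^2).
\end{align*}
Both integrals are positive unless $g=0$.
\end{theorem}
\begin{proof}
Here $K\le\sqrt2$, and $F_-$ is exponentially small. Writing $F$ for $F_+=g+\nabla u$, Proposition~\ref{prop:apriori} gives
\begin{equation}\label{first}
H=e^{\rho/\la}F+O^*(\la).
\end{equation}
By \eqref{curln}, $\la^2j\times n=\la(g+du)+O(\la^2)$. Hence \eqref{normal} reads
\[
\pa_nu=-\dv_\Gamma\bigl(\la(g+du)+O(\la^2)\bigr).
\]
The estimates for the Neumann problem give first $u=O(\la)$, and then $u-\la u_1=O(\la^2)$. This proves the first two statements.

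In the collar, $M=(\Delta\rho)\pa_\rho+M_2$, and $\Delta\rho=\kappa$ on $\Gamma$. So \eqref{first} gives
\[
L_0H=MH=\la^{-1}\kappa e^{\rho/\la}F+O(1).
\]
The field $w=e^{\rho/\la}(1-\frac12\rho\kappa)F$ satisfies $L_0w=\la^{-1}\kappa e^{\rho/\la}F$. Also $H-w$ vanishes on $\Gamma_+$ and is exponentially small on $\Gamma_-$. By Lemma~\ref{lem:ode}, $H-w=O^*(\la^2)$. That is,
\[
H=e^{\rho/\la}\bigl(g+\la X-\la(\dv_\Gamma g)n-\tfrac12\rho\kappa g\bigr)+O^*(\la^2).
\]
As a vector, $\pi^*\gamma=(1+\rho S)^{-1}\gamma$. On $\Gamma$ we have $n\times\gamma=g$, $n\times S\gamma=(\kappa-S)g$, and $\curl\pi^*\gamma=-(\dv_\Gamma g)n$. Hence
\[
\beta=e^{\rho/\la}\bigl(g-\rho(\kappa-S)g-\la(\dv_\Gamma g)n\bigr)+O^*(\la^2).
\]
With $r=-\rho/\la$, subtraction gives
\begin{align*}
H-\beta&=\la e^{-r}(X+rY)+O^*(\la^2),\\
j-\curl\beta&=e^{-r}\,n\times(X-Y+rY)+O(\la).
\end{align*}
Outside the collar both differences are exponentially small. The two expansions now follow from \eqref{L2} and
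\[
\int_0^\infty e^{-2r}|A+rY|^2dr=\tfrac14\bigl(|A|^2+|A+Y|^2\bigr).
\]

If either integral vanishes, then $X=Y=0$. Since $\int_{\Omega^c}|\nabla u_1|^2=-\int_\Gamma g\cdot X$, we get $\dv_\Gamma g=0$. Thus $g$ is a harmonic 1-form. Suppose it is nonzero on some component of $\Gamma$. Its zeros there are isolated, as it is the real part of a holomorphic differential. A trace-free symmetric $2\times2$ matrix is either invertible or zero. So $Y=0$ forces $S=\frac12\kappa$ on this component, which is therefore a sphere. But a sphere carries no nonzero harmonic 1-form.
\end{proof}

\section{The Limit $\la\to0^+$ for Thin Shells}\label{sec:shell}

\subsection{Problem setup}

Now $\Sigma$ is connected and $\Omega=T_h$, with $\la,h\in(0,1]$ arbitrary. The choice $\Phi(y,s)=y+s\,d_0(y)n(y)$, with $d_0$ small and positive, gives shells of thickness $hd_0(y)$ about an embedded surface. For constant $d_0$ these are the model shells of \cite{ERW}.

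Let $\Omega_\pm$ be the component of $\Omega^c$ bounded by $\Gamma_\pm$. We transport functions and forms from $\Gamma_\pm$ to $\Sigma$ using the coordinate $y$, and write $[f]=f_+-f_-$. We identify $\Sigma$ with the middle surface $s=0$ and give it the induced metric. Define
\begin{gather*}
a=\la\tanh\frac D{2\la},\qquad c=\frac{\la}{\sinh(D/\la)},\\
Q(f,f')=\int_\Gamma a\,f\cdot f'+\int_\Sigma c\,[f]\cdot[f'].
\end{gather*}
For $x>0$, the functions $(x\pa_x)^k\tanh(x/2)$ and $(x\pa_x)^k(1/\sinh x)$ are bounded by $C_k\min(x,1)$ and $C_k/x$ respectively. Hence
\begin{equation}\label{ac}
\|a\|_{C^k}\le C_k\mu,\qquad \|c\|_{C^k}\le C_k\la^2/h\le C_k\ell .
\end{equation}
Also $a\ge\mu/C$, and $c\ge\ell/C$ if $h\le\la$. If $h\ge\la$, then $\ell=\mu$. In all cases $a+c\asymp\ell$, and
\begin{equation}\label{Q}
Q(f,f)\asymp\mu\|f\|_{L^2(\Gamma)}^2+\ell\|[f]\|^2_{L^2(\Sigma)} .
\end{equation}

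The \emph{reduced problem} is to find a potential $U$ in $\Omega^c$ such that
\begin{equation}\label{red}
\int_{\Omega^c}\nabla U\cdot\nabla\phi+Q(g+dU,d\phi)=0\quad\text{for all }\phi .
\end{equation}
Here $U$ and $\phi$ have gradients in $L^2(\Omega^c)$ and traces in $H^1(\Gamma)$. This is Laplace's equation with a local boundary condition that couples the two faces. With $f=g+dU$, the condition is
\[
\pa_nU\,dS_{\Gamma_\pm}=-\dv_{\Gamma_\pm}(af_\pm)\,dS_{\Gamma_\pm}\mp\dv_\Sigma(c[f])\,dS_\Sigma .
\]

\subsection{Existence of solutions}

Let $\cA(U,\phi)=\int_{\Omega^c}\nabla U\cdot\nabla\phi+Q(dU,d\phi)$. This inner product makes the space of potentials just described a Hilbert space.

\begin{lemma}\label{lem:red}
Let $\xi=O(\delta_1)$ and $\zeta=O(\delta_2)$ be 1-forms on $\Gamma$ and $\Sigma$ respectively. The problem
\[
\cA(v,\phi)=\int_\Gamma\xi\cdot d\phi+\int_\Sigma\zeta\cdot d[\phi]\quad\text{for all }\phi
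\]
has a unique solution. It is harmonic, and $v=O\bigl(\delta_1+\delta_2/(1+\ell)\bigr)$.
\end{lemma}
\begin{proof}
Existence and uniqueness follow from the Riesz theorem, and test functions supported in $\Omega^c$ show that $v$ is harmonic. A tangential flow acts on both faces by the same diffeomorphism of $\Sigma$, so it commutes with the jump. Thus $\cA_t$ is obtained by pulling back $a$, $c$ and the metrics. By \eqref{ac} and \eqref{Q}, its $t$-derivatives are bounded uniformly in $\la$ and $h$.

Integration by parts on $\Gamma$, with the trace and Poincar\'e inequalities, gives
\[
\Bigl|\int_\Gamma\xi\cdot d\phi\Bigr|\le C\|\xi\|_{C^1}\|\nabla\phi\|_{L^2(\Omega^c)} .
\]
The $t$-derivatives of this functional have the same form. Lemma~\ref{lem:flow} therefore proves the claim when $\zeta=0$. It also proves it when $\ell\le1$, since the $\zeta$-term can be rewritten as a $\xi$-term.

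It remains to treat $\xi=0$ and $\ell>1$. Then $h<\la$, so $c/\ell$ is bounded below and is bounded in every $C^k$. Solve $\dv_\Sigma(c\,dp)=\dv_\Sigma\zeta$, with $p$ of mean zero. Then $p=O(\delta_2/\ell)$. Let $\tilde p=\chi(s)p(y)$ in $\Omega_+$ and $\tilde p=0$ in $\Omega_-$. We have
\[
\cA(v-\tilde p,\phi)=-\int_{\Omega_+}\nabla\tilde p\cdot\nabla\phi-\int_{\Gamma_+}a\,dp\cdot d\phi .
\]
This functional and its $t$-derivatives have norm $O(\delta_2/\ell)$. Apply Lemma~\ref{lem:flow} to $v-\tilde p$.
\end{proof}

Taking $\xi=-ag$ and $\zeta=-c[g]$, and noting that $\mu\le\min(1,\ell)$, we see that \eqref{red} has a unique solution and that
\begin{equation}\label{Ubound}
U=O(\min(1,\ell)).
\end{equation}

\subsection{Asymptotics as $\la\to0^+$}

Let $w$ be a smooth vector field on $\overline\Omega$, with boundary values $F$ whose tangential part is $f$. For a function $\phi$ on $\Gamma$, set
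\[
\cR(w;\phi)=\la^2\int_\Gamma(\curl w\times n)\cdot d\phi-Q(f,d\phi).
\]
Comparing \eqref{weak} with \eqref{red}, we find that
\begin{equation}\label{defect}
\cA(u-U,\phi)=-\cR(H;\phi).
\end{equation}

\begin{lemma}\label{lem:defect}
If $w=O^*(\delta)$ and $w-\cP F=O^*(\mu\delta)$, then $\cR(w;\phi)=\int_\Gamma\xi\cdot d\phi$ with $\xi=O(\la^2\delta)$.
\end{lemma}
\begin{proof}
Use \eqref{curln} and the fact that $\pa_n\mp\pa_z$ is tangential on $\Gamma_\pm$. Up to $O(\la^2\delta)$, the field $\la^2\curl w\times n$ is then the tangential part of $\pm\la^2\pa_z\cP F$. By \eqref{P} and the identity $\coth x=\tanh(x/2)+1/\sinh x$,
\[
\pm\la^2\pa_z\cP F=aF_\pm\pm c(F_+-F_-)\quad\text{on }\Gamma_\pm .
\]
The terms $aF_\pm$ give exactly the first integral in $Q$. The other terms give
\[
\sum_\pm\pm\int_{\Gamma_\pm}c\,(F_+-F_-)\cdot d\phi_\pm .
\]
The maps $\Phi(\cdot,\pm\frac h2)$ differ from $\Phi(\cdot,0)$ by at most $C_kh$ in $C^k$. So this sum differs from $\int_\Sigma c[f]\cdot d[\phi]$ by a term $\int_\Gamma\xi\cdot d\phi$, with $\|\xi\|_{C^k}\le C_kh\|c\|_{C^k}\|F\|_{C^k}$. By \eqref{ac}, this is $O(\la^2\delta)$.
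\end{proof}

When $h\ll\la^2$ the bound $\la^2$ is too weak. To improve it we treat separately the part of the test function that has no jump. Given $\phi$, let $\bar\phi(y,s)=\phi_-(y)$ on $\overline\Omega$. Then $\phi-\bar\phi$ equals $[\phi]$ on $\Gamma_+$ and $0$ on $\Gamma_-$. Define
\[
\widetilde\cR(w;\phi)=\cR(w;\phi-\bar\phi)+\int_\Omega w\cdot\nabla\bar\phi-\int_\Gamma af\cdot d\bar\phi,
\]
and let $\cN w$ be the solution of $\cA(\cN w,\phi)=-\widetilde\cR(w;\phi)$. Since $[\bar\phi]=0$, the first equality in \eqref{weak} shows that $\widetilde\cR(H;\phi)=\cR(H;\phi)$. Hence
\begin{equation}\label{fix}
u=U+\cN H .
\end{equation}

\begin{lemma}\label{lem:gain}
Under the hypotheses of Lemma~\ref{lem:defect}, $\cN w=O(\mu\delta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:defect}, the first term of $\widetilde\cR$ is $\int_\Sigma\zeta\cdot d[\phi]$, with $\zeta=O(\la^2\delta)$. Integrate the second term in $s$, and recall that $\int\varpi\,ds\le C\mu$ and $\|a\|_{C^k}\le C_k\mu$. The last two terms then take the form $\int_{\Gamma_-}\xi\cdot d\phi$, with $\xi=O(\mu\delta)$. Now apply Lemma~\ref{lem:red}, noting that $\la^2/(1+\ell)\le\mu$.
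\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:shell}
Let $U$ solve \eqref{red}, and let $H^{\rm app}=\cP(g+\nabla U|_\Gamma)$. Uniformly in $\la,h\in(0,1]$,
\begin{equation}\label{main1}
u-U=O(\min(h,\la^2)),\qquad H-H^{\rm app}=O^*(\mu).
\end{equation}
In particular,
\[
\|H-H^{\rm app}\|_{L^2(\Omega)}\le C\mu^{3/2},\qquad \|j-\curl H^{\rm app}\|_{L^2(\Omega)}\le C\mu^{1/2},
\]
where $C$ depends only on $\Phi$ and a $C^k$-norm of $g$. The approximation by a perfect conductor satisfies
\begin{equation}\label{main2}
u=O(\min(1,\ell)),\qquad H-\cP g=O^*(\min(1,\ell)).
\end{equation}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:apriori}, $F=g+\nabla u=O(K)$, so $H$ satisfies the hypotheses of Lemma~\ref{lem:defect} with $\delta=K$. Lemma~\ref{lem:gain} and \eqref{fix} give $u-U=O(\mu K)$. As $\mu K\le\sqrt2$, it follows from \eqref{Ubound} that $F=O(1)$.

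We may therefore apply Proposition~\ref{prop:apriori} again, with $K'=1$, and take $\delta=1$. Lemma~\ref{lem:gain} gives $u-U=O(\mu)$. On the other hand \eqref{defect}, with Lemmas~\ref{lem:red} and~\ref{lem:defect}, gives $u-U=O(\la^2)$. Since $\min(\mu,\la^2)=\min(h,\la^2)$, the first estimate in \eqref{main1} follows. The second follows from Lemma~\ref{lem:ode} and
\[
H-H^{\rm app}=(H-\cP F)+\cP\bigl(\nabla(u-U)|_\Gamma\bigr).
\]
The $L^2$-bounds follow from \eqref{L2}, and \eqref{main2} follows from \eqref{main1} and \eqref{Ubound}.
\end{proof}

\begin{remark}
If $h\ge\la$, then $\ell=\mu=\la$. In that range \eqref{main2} and \eqref{L2} give all three estimates \eqref{erw} with $\varepsilon=0$, with $\cP g$ in place of $\beta$, and with constants independent of the thickness. For all $\la$ and $h$ we have $\min(h,\la^2)=\mu\min(1,\ell)$. So the reduced problem improves on the bound for the perfect conductor by a factor $\mu$.
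\end{remark}

The accuracy can be raised to any order. Set $U_1=U$, and define recursively
\[
H_N=\sum_{i=0}^N(GM)^i\cP\bigl(g+\nabla U_N|_\Gamma\bigr),\qquad U_{N+1}=U+\cN H_N .
\]
Each step requires explicit one-dimensional integrals and one solution of the reduced problem with a new right-hand side.

\begin{theorem}\label{thm:all}
For every $N\ge1$, uniformly in $\la,h\in(0,1]$,
\[
u-U_N=O(\mu^N),\qquad H-H_N=O^*(\mu^N).
\]
\end{theorem}
\begin{proof}
The first estimate holds for $N=1$, by Theorem~\ref{thm:shell}. Assume it for some $N$, and let $w=H-H_N$. Then $w|_\Gamma=\nabla(u-U_N)|_\Gamma=O(\mu^N)$, and by \eqref{iter}
\[
w=\sum_{i=0}^N(GM)^i\cP(w|_\Gamma)+(GM)^{N+1}H .
\]
Since $H=O^*(1)$, Lemma~\ref{lem:ode} gives $w=O^*(\mu^N)$, which is the second estimate. It also gives $w-\cP(w|_\Gamma)=O^*(\mu^{N+1})$. By \eqref{fix} and Lemma~\ref{lem:gain}, $u-U_{N+1}=\cN w=O(\mu^{N+1})$.
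\end{proof}

\subsection{The limits as the thickness tends to zero}

Let $h\to0$, and suppose that $g_\pm\to g_\pm^0$ in $C^\infty(\Sigma)$. This is the case for fixed sources and periods, because the Neumann problem depends smoothly on the domain. Let $m_0=m(\cdot,0)$.

\begin{corollary}\label{cor}
\textup{(a)} Suppose that $[g^0]$ is exact and nonzero. Then, for all small $h$ and all $\la\in(0,1]$,
\[
C^{-1}\min(1,\ell)\le\|\nabla u\|_{L^2(\Omega^c)}\le C\min(1,\ell).
\]
In particular, $\|\nabla u\|_{L^2(\Omega^c)}\to0$ if and only if $\la^2/h\to0$. If $D$ is constant on $\Sigma$, it suffices that $[g^0]$ not be harmonic.

\textup{(b)} If $\la^2/h\to\Lambda\in(0,\infty)$, then $\nabla u\to\nabla U_\Lambda$ locally uniformly off $\Sigma$. Here $U_\Lambda$ solves Pearl's problem
\[
\int_{\R^3\setminus\Sigma}\nabla U_\Lambda\cdot\nabla\phi+\Lambda\int_\Sigma m_0^{-1}\bigl([g^0]+d[U_\Lambda]\bigr)\cdot d[\phi]=0\quad\text{for all }\phi .
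\]
If $\la^2/h\to\infty$, the same holds with the harmonic function $U_\infty$ whose normal derivative is continuous across $\Sigma$ and for which $\dv_\Sigma\bigl(m_0^{-1}([g^0]+d[U_\infty])\bigr)=0$.
\end{corollary}
\begin{proof}
(a) The upper bound is in \eqref{main2}. Let $dp$ be the exact part of $[g^0]$ in the Hodge decomposition, and take $\phi=\pm\frac12\chi(s)p(y)$ in $\Omega_\pm$. Then
\[
\Bigl|Q(g,d\phi)-\int_\Sigma\bigl(\tfrac a2+c\bigr)[g]\cdot dp\Bigr|\le C\mu h .
\]
Since $\frac a2+c\asymp\ell\ge\mu$, either hypothesis gives $Q(g,d\phi)\ge\ell/C$ for small $h$. By \eqref{red}, $Q(g,d\phi)=-\cA(U,\phi)$. Integrating by parts on the surfaces, we find that
\[
|\cA(U,\phi)|\le C(1+\ell)\|\nabla U\|_{L^2(\Omega^c)}.
\]
Hence $\|\nabla U\|_{L^2}\ge\min(1,\ell)/C$. Finally $u-U=O(h\min(1,\ell))$, which is negligible for small $h$.

(b) We have $u-U=O(h)$ and $U=O(1)$. So every sequence has a subsequence along which $\nabla U$ converges locally, with all derivatives, up to the boundary on each side. The limit is the $L^2$ gradient of a harmonic function. Moreover $a\to0$, $h/\la\to0$, and $ch/\la^2\to m_0^{-1}$.

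Pass to the limit in \eqref{red}, with test functions $\chi(s)\phi_\pm(y)$ in $\Omega_\pm$. For $\Lambda<\infty$ this gives the boundary conditions of Pearl's problem. For $\Lambda=\infty$, taking $\phi_+=\phi_-$ gives the continuity of the normal derivative, and dividing \eqref{red} by $\ell$ gives the other condition. Each limiting problem has a unique solution, by the energy identity, so the whole family converges.
\end{proof}

The periods of $[g]$ are the net currents carried by the shell. Exactness of $[g^0]$ means that these vanish in the limit, which is automatic in genus zero.

\section{The Limit $\la\to0^+$ with $\pa\Omega$ Lipschitz}\label{sec:lip}

Now $\Omega$ is a fixed bounded open set with Lipschitz boundary, and \eqref{var} defines the solution. We use two known facts.

First, there is a smooth vector field $Z$ on $\R^3$ such that $\nu=Z\cdot n\ge\nu_0>0$ almost everywhere on $\Gamma$. For small $t_0$, the map $(y,t)\mapsto y+tZ(y)$ is bi-Lipschitz from $\Gamma\times(-t_0,t_0)$ onto a neighborhood of $\Gamma$, with $t<0$ corresponding to $\Omega$; see \cite{HMT}. In this section $\pi(y,t)=y$, and $\psi\in C_c^\infty(-t_0,t_0)$ equals 1 near 0.

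Second, on a bounded Lipschitz domain, a function $p\in H^1$ with $\Delta p\in L^2$ and with normal derivative in $L^2$ of the boundary has its trace in $H^1$ of the boundary. This theorem is due to Ne\v cas; see \cite[Theorem 4.24]{McL}. Apply it to cutoffs of the local potentials of $H_0$. It shows that $g\in L^2(\Gamma)$, and that $g$ is locally the differential of an $H^1$-function on $\Gamma$. We assume nothing else about $g$.

For $\Xi\in C_c^\infty(\Omega^c;\R^3)$, let $\nabla\phi_\Xi$ be the orthogonal projection of $\Xi$ onto the gradients in $L^2(\Omega^c)$. Then $\pa_n\phi_\Xi=0$, and so $d\phi_\Xi\in L^2(\Gamma)$.

\begin{theorem}\label{thm:lip}
Let $H^\flat(y,t)=\psi(t)e^{\nu(y)t/\la}g(y)$, where $g(y)$ is regarded as a vector in $\R^3$. As $\la\to0$, we have $\|H^\flat\|^2_{L^2(\Omega)}=\frac\la2\|g\|^2_{L^2(\Gamma)}+o(\la)$, while
\[
\|H-H^\flat\|_{L^2(\Omega)}+\|\la j-n(y)\times H^\flat\|_{L^2(\Omega)}+\|\nabla u\|_{L^2(\Omega^c)}=o(\la^{1/2}).
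\]
Furthermore, $\la^{-1}\nabla u$ converges locally uniformly in $\Omega^c$ to the field $H^{(1)}$ determined by
\[
\int_{\Omega^c}H^{(1)}\cdot\Xi=-\int_\Gamma g\cdot d\phi_\Xi .
\]
\end{theorem}
\begin{proof}
The differential of the collar map differs from its value at $t=0$ by at most $C|t|$. At $t=0$ we have
\[
\nabla t=n/\nu,\qquad \pi^*g=g-(g\cdot Z)\nabla t,\qquad dV=\nu\,dS\,dt .
\]
The limits below follow from these formulas on substituting $t=-\la r$. The statement about $\|H^\flat\|$ is one such limit.

\emph{Upper bound.} Let $\tilde\nu\ge\nu_0$ and $b$ be Lipschitz functions on $\Gamma$. Set
\[
v=\psi(t)e^{\tilde\nu t/\la}(\pi^*g+b\,dt)\ \text{ in }\Omega,\qquad v=0\ \text{ in }\Omega^c .
\]
Since $\pi^*g$ is closed, $v\in V_g$, and
\[
\bigl|\la\,dv-\psi\tilde\nu e^{\tilde\nu t/\la}dt\wedge\pi^*g\bigr|\le C\la e^{\nu_0t/2\la}(1+|g|).
\]
Therefore $\la^{-1}\bigl(\|v-H^\flat\|^2_{L^2(\Omega)}+\|\la\curl v-n\times H^\flat\|^2_{L^2(\Omega)}\bigr)$ converges to
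\[
\int_\Gamma\int_0^\infty\Bigl(\Bigl|e^{-\tilde\nu r}\Bigl(g+\frac{b-g\cdot Z}\nu n\Bigr)-e^{-\nu r}g\Bigr|^2+\Bigl|\frac{\tilde\nu}\nu e^{-\tilde\nu r}-e^{-\nu r}\Bigr|^2|g|^2\Bigr)\nu\,dr\,dS .
\]
Let $\tilde\nu\to\nu$ boundedly almost everywhere, and let $b\to g\cdot Z$ in $L^2$. In this way the integral can be made smaller than any given $\delta^2$. Then
\begin{equation}\label{upper}
\limsup\la^{-1}\cE(E,E)\le\limsup\la^{-1}\cE(v,v)\le(\|g\|_{L^2}+\delta)^2 .
\end{equation}
In particular $\|\nabla u\|_{L^2}\to0$.

\emph{Lower bound.} Let $J\in C_c^\infty(\R^3;\R^3)$ and $A=\psi(t)e^{\tilde\nu t/\la}J$. Green's formula on each side of $\Gamma$ gives
\[
\int_\Omega(j\cdot A-H\cdot\curl A)=\int_\Gamma(n\times g)\cdot J+\int_{\Omega^c}\nabla u\cdot\curl J ,
\]
and the last term tends to 0. Let $\cE_\Omega=\|H\|_{L^2(\Omega)}^2+\la^2\|j\|_{L^2(\Omega)}^2$. The square of the left side is at most $\la^{-1}\cE_\Omega$ times
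\[
\la^{-1}\|A\|_{L^2(\Omega)}^2+\la\|\curl A\|_{L^2(\Omega)}^2\longrightarrow\int_\Gamma\Bigl(\frac\nu{2\tilde\nu}|J|^2+\frac{\tilde\nu}{2\nu}|n\times J|^2\Bigr).
\]
After taking $\la\to0$, let $\tilde\nu\to\nu$, and then let $J\to n\times g$ in $L^2(\Gamma)$. We obtain $\liminf\la^{-1}\cE_\Omega\ge\|g\|^2_{L^2}$.

Since $\cE(E,E)=\cE_\Omega+\|\nabla u\|^2_{L^2}$, the two bounds give
\begin{equation}\label{energy}
\cE(E,E)=\la\|g\|_{L^2}^2+o(\la),\qquad \|\nabla u\|^2_{L^2(\Omega^c)}=o(\la).
\end{equation}
By \eqref{var}, $\cE(v-E,v-E)=\cE(v,v)-\cE(E,E)$. By \eqref{upper} and \eqref{energy}, this is at most $\la(2\delta\|g\|_{L^2}+\delta^2)+o(\la)$. The triangle inequality, with $\delta\to0$, gives the estimates in $\Omega$.

\emph{The exterior field.} Let $E'$ be the solution with data $g'=d\phi_\Xi$. Adding $\nabla\phi_\Xi$ to $E'$ in $\Omega^c$ produces an element of $V_0$. Thus \eqref{var} and the polarized form of \eqref{energy} give
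\[
\int_{\Omega^c}\nabla u\cdot\Xi=\int_{\Omega^c}\nabla u\cdot\nabla\phi_\Xi=-\cE(E,E')=-\la\int_\Gamma g\cdot d\phi_\Xi+o(\la).
\]
For harmonic functions, convergence as distributions implies locally uniform convergence.
\end{proof}

For smooth $\Gamma$ we have $H^{(1)}=\nabla u_1$, and $\|\nabla u\|_{L^2(\Omega^c)}\le C\la$. The next result shows that a sharp edge destroys the latter bound.

\begin{proposition}\label{prop:edge}
For every $\vartheta>\frac12$ there is a Lipschitz solid torus, carrying a persistent current, for which $\|\nabla u\|_{L^2(\Omega^c)}\ge C^{-1}\la^\vartheta$ for all small $\la$.
\end{proposition}
\begin{proof}
Use cylindrical coordinates $(R,\varphi,x_3)$. Take a closed triangle in the half plane $R>0$, with a vertex at which the angle of the complement is $\pi/q$. Here $q>\frac12$ is close to $\frac12$. Let $\Omega$ be the solid obtained by rotating the triangle.

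Let $\Psi$ minimize $\int R^{-1}|\nabla\Psi|^2dR\,dx_3$ among the functions, in the corresponding completion of $C_c^\infty(\{R>0\})$, that equal 1 on the triangle. The field $H_0=\nabla\Psi\times\nabla\varphi$ is in $L^2(\Omega^c)$, has zero divergence, and is tangent to $\Gamma$. Its curl vanishes off the axis by the Euler--Lagrange equation, and across the axis because a line has zero capacity. So $H_0$ is the perfectly conducting solution with no incoming field.

By the maximum principle, $w=R^{-1/2}(1-\Psi)$ is positive off the triangle. It solves $(\pa_R^2+\pa_{x_3}^2)w=\frac34R^{-2}w$. Let $(r,\alpha)$, $0<\alpha<\pi/q$, be polar coordinates at the vertex, and let $q<q'<1$. For small $r$, the function $r^{q'}\sin q\alpha$ is a subsolution. Hopf's lemma and comparison give $w\ge C^{-1}r^{q'}\sin q\alpha$ near the vertex. Let $\Omega^c_\delta$ be the part of $\Omega^c$ within distance $\delta$ of the edge. Poincar\'e's inequality in $\alpha$, applied to $1-\Psi$, gives
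\[
\|H_0\|_{L^2(\Omega^c_\delta)}\ge C^{-1}\delta^{q'} .
\]

The total London field, equal to $H$ in $\Omega$ and to $H_0+\nabla u$ in $\Omega^c$, is bounded in $L^2(\R^3)$. It has zero divergence, and its curl is $j$, extended by zero. By \eqref{energy}, its $H^1(\R^3)$-norm is at most $C\la^{-1/2}$. Sobolev's inequality in the planar cross sections bounds its $L^2(\Omega^c_\delta)$-norm by $C_\varepsilon\delta^{1-\varepsilon}\la^{-1/2}$, for any $\varepsilon>0$. Hence
\[
\|\nabla u\|_{L^2(\Omega^c)}\ge C^{-1}\delta^{q'}-C_\varepsilon\delta^{1-\varepsilon}\la^{-1/2}.
\]
Take $\varepsilon<1-q'$, and let $\delta$ be a small multiple of $\la^{1/(2(1-\varepsilon-q'))}$. The right side is then at least a positive multiple of $\la^{q'/(2(1-\varepsilon-q'))}$. This exponent tends to $\frac12$ as $q'\to\frac12$ and $\varepsilon\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For a fixed smooth domain the estimates of \cite{ERW} hold without loss, and the interior rates are exact. For shells, the distance to a perfect conductor is governed by $\max(\la,\la^2/h)$, while the natural expansion parameter is $\min(\la,h)$. The reduced problem \eqref{red} covers every relation between the two lengths.

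The uniformity in $h$ is proved only for smooth closed shells, since it rests on flows tangent to both faces. Shells with a rim, and Lipschitz shells of vanishing thickness, are not covered. We also do not determine the exact $L^2$-rate for an individual domain with edges.

\appendix
\section{Proof of Lemma~\ref{lem:ode}}\label{app}

Let $w=\cP F+Gf$ and $N_k=\|F\|_{C^k}+\mu^2\|f\|_k$. We prove by induction on $k$ that
\begin{equation}\label{ind}
\|w\|_k+\mu\|\pa_sw\|_k+\mu^2\|\pa_s^2w\|_k\le C_kN_k .
\end{equation}
We have $\pa_z^2=m^{-2}\pa_s^2-m^{-3}(\pa_sm)\pa_s$ and $\la\le1$. So, for small $\sigma$, the weight satisfies $L_0\varpi\ge\frac12\la^{-2}\varpi$. Also $\varpi\ge1$ on $\Gamma_\pm$.

If $h\ge\la$, the maximum principle on each line $y=\text{const}$ gives
\[
|w|\le(\sup|F|+2\la^2\|f\|_0)\varpi .
\]
If $h\le\la$, then $\varpi\asymp1$, and the maximum principle gives
\[
|w|\le\sup|F|+\tfrac12z(D-z)\sup|f| .
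\]
In both cases $|w|\le CN_0\varpi$. The equation then gives $\mu^2|\pa_z^2w|\le CN_0\varpi$. Every point of $[-\frac h2,\frac h2]$ lies in a subinterval of length $\mu$, on which $\varpi$ varies by a bounded factor. On that subinterval,
\[
\mu\sup|\pa_zw|\le C\bigl(\sup|w|+\mu^2\sup|\pa_z^2w|\bigr).
\]
This proves \eqref{ind} for $k=0$.

For $k>0$, apply a derivative $\pa_y^\alpha$ of order $k$ to $L_0w=f$, in local coordinates on $\Sigma$. The commutator $[\pa_y^\alpha,L_0]w$ is a combination, with bounded coefficients, of terms $\pa_y^{\alpha'}\pa_s^iw$, where $|\alpha'|<k$ and $i\in\{1,2\}$. By induction it is bounded by $C\mu^{-2}N_{k-1}\varpi$. The case $k=0$, applied to $\pa_y^\alpha w$, now gives \eqref{ind}. The last statement of the lemma follows because $\|Mw\|_k\le C_k\mu^{-1}\|w\|^*_{k+2}$. \qed

\begin{thebibliography}{99}
\bibitem{CDFP} G.~Caloz, M.~Dauge, E.~Faou and V.~P\'eron, \emph{On the influence of the geometry on skin effect in electromagnetism}, Comput. Methods Appl. Mech. Engrg. 200 (2011); arXiv:2205.05988.
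\bibitem{EpRa} C.~L.~Epstein and M.~Rachh, \emph{Debye source representations for type-I superconductors, I: The static type I case}, J. Comput. Phys. 452 (2022).
\bibitem{ERW} C.~L.~Epstein, M.~Rachh and Y.~Wang, \emph{Type-I superconductors in the limit as the London penetration depth goes to 0}, arXiv:2502.18809 (2025).
\bibitem{HJN} H.~Haddar, P.~Joly and H.-M.~Nguyen, \emph{Construction and analysis of approximate models for electromagnetic scattering from imperfectly conducting scatterers}, arXiv:0709.3736 (2007).
\bibitem{HMT} S.~Hofmann, M.~Mitrea and M.~Taylor, \emph{Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains}, J. Geom. Anal. 17 (2007).
\bibitem{KM} L.~Kr\"ahenb\"uhl and D.~Muller, \emph{Thin layers in electrical engineering. Example of shell models in analysing eddy-currents by boundary and finite element methods}, IEEE Trans. Magn. 29 (1993).
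\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{Ni} L.~Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. 8 (1955).
\bibitem{Pe} J.~Pearl, \emph{Current distribution in superconducting films carrying quantized fluxoids}, Appl. Phys. Lett. 5 (1964).
\bibitem{PSD} V.~P\'eron, K.~Schmidt and M.~Durufl\'e, \emph{Equivalent transmission conditions for the time-harmonic Maxwell equations in 3D for a medium with a highly conductive thin sheet}, SIAM J. Appl. Math. 76 (2016).
\bibitem{Pr} R.~Prozorov, \emph{Meissner--London susceptibility of superconducting cylinders and cuboids from ultra-thin films to thick samples}, arXiv:2612.32674 (2026).
\bibitem{SC} K.~Schmidt and A.~Chernov, \emph{A unified analysis of transmission conditions for thin conducting sheets in the time-harmonic eddy current model}, SIAM J. Appl. Math. 73 (2013).
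\bibitem{ST} K.~Schmidt and S.~Tordeux, \emph{High order transmission conditions for thin conductive sheets in magneto-quasistatics}, ESAIM Math. Model. Numer. Anal. 45 (2011), 1115--1140.
\end{thebibliography}

\end{document}
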